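\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\mathop{\rm grad}\nolimits}
\newcommand{\gap}{\vspace{2mm}}

\begin{document}

\title{The characteristic class as an obstruction\\ to Lagrange functions of arbitrary form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Routh reduction of a mechanical system with circle symmetry is known to have a global quadratic Lagrange function with the prescribed kinetic energy exactly when $k\chi=0$, where $k$ is the momentum constant and $\chi$ is the real characteristic class. We remove the restrictions on the form of the Lagrange function. Let the reduced configuration space be closed and the potential arbitrary. For an open dense set of metrics, and for all metrics of positive or negative sectional curvature, $k\chi=0$ is necessary and sufficient for the existence of any regular Lagrange function, even a time-dependent or indefinite one of unrestricted growth. For hyperregular Lagrange functions it is enough that all geodesics have rank one. On the flat torus the criterion fails. For the reduced rigid body with $k\ne0$, every global Lagrange function is a total derivative.
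\end{abstract}

Eliminating a cyclic coordinate produces a system that is Lagrangian in each chart of the reduced configuration space. Kharlamov [1] proved that it has a global Routh function if and only if the momentum constant times the real characteristic class of the circle bundle vanishes. His definition requires the function to be quadratic in the velocities and to have the given kinetic energy. The cohomological obstruction of Takens [2] and of Anderson and Duchamp [3], and the recent criterion of Lackey [4, Theorem 7.6], likewise concern equations whose multiplier, the velocity Hessian of the Lagrange function, is fixed in advance. The same motions can, however, be extremals of quite different Lagrange functions. The local study of this ambiguity goes back to Douglas [5]; see also Sarlet [6] and Henneaux [7], who observed that it is trivial for sufficiently general forces. Here we prove, under hypotheses on the metric alone, that no choice of multiplier removes the obstruction, and we show that some such hypothesis is needed. The proof determines the behaviour of an unknown multiplier at large velocities.

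We consider a mechanical system with symmetry $(M,\mu,V,S^1)$ as in [1]. The action is free, so $M$ is a principal bundle $\omega$ over $B=M/S^1$. We assume throughout that $B$ is closed and connected and that $n=\dim B\ge2$. For a momentum constant $k$, the local Routh functions are
$$R_\alpha=\tfrac12\la v,v\ra+\theta_\alpha(v)-U,$$
where the reduced metric $\la\,,\ra$ and the function $U$ are defined on all of $B$. The differences $\theta_\beta-\theta_\alpha$ are closed $1$-forms representing the class $k\chi(\omega)$ of [1]. Hence the forms $d\theta_\alpha$ define a closed $2$-form $\Omega$, which is exact if and only if $k\chi(\omega)=0$. The motions of the reduced system are the solutions of
\begin{equation}\label{motion}
\frac{Dv}{dt}=Fv-\grad U,\qquad v=\frac{dx}{dt},\qquad \la FX,Y\ra=\Omega(Y,X).
\end{equation}
We use nothing about $\Omega$ except that it is closed, so the results apply to any system with gyroscopic forces, with exactness of $\Omega$ in place of $k\chi(\omega)=0$.

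We identify vectors with covectors and write $\cR(X,Y)$ for the curvature of $B$. For tensors depending on $(t,x,v)$, let $\partial_X$ be the derivative in $v$, let $\nabla_X$ be the covariant derivative in $x$ with $v$ kept parallel, and put $\delta_X=\nabla_X+\frac12\partial_{FX}$. A dot denotes the dynamical covariant derivative along motions (cf.~[8]). On vectors it is $\dot Y=DY/dt-\frac12FY$, and it preserves the metric. A variation $J$ of a motion changes a tensor by $\delta_J+\partial_{\dot J}$ and satisfies $\ddot J+\Phi J=0$, where
\begin{equation}\label{Phi}
\Phi X=\cR(X,v)v-(\nabla_XF)v+\tfrac12(\nabla_vF)X-\tfrac14F^2X+\nabla_X\grad U.
\end{equation}
The operator $\Phi$ is symmetric because $d\Omega=0$.

Let $I$ be an open interval, and let $L$ be a smooth function on $I\times T(B)$ whose Euler--Lagrange equations hold along every motion. Define the momentum $P$ and the symmetric operator $A$ by $\la P,X\ra=\partial_XL$ and $AX=\partial_XP$. The following lemma is a form of the classical Helmholtz conditions [5, 6].

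\gap
{\bf Lemma 1}. {\it We have $\dot A=0$, $A\Phi=\Phi A$, and}
$$\la\delta_XP,Y\ra=\la\delta_YP,X\ra,\qquad(\partial_XA)Y=(\partial_YA)X,\qquad(\delta_XA)Y=(\delta_YA)X.$$

{\it Proof}. Put $\la\Lambda X,Y\ra=\la\delta_XP,Y\ra-\la\delta_YP,X\ra$. For two variations of a motion, the Lagrange bracket
$$\la A\dot J_1,J_2\ra-\la A\dot J_2,J_1\ra+\la\Lambda J_1,J_2\ra$$
is constant in time. In its derivative, the coefficient of $(\dot J_1,J_2)$ is $\dot A+\Lambda$. The first summand is symmetric and the second is skew, so both vanish. The remaining terms give $A\Phi=\Phi A$. Finally, $\partial A$ is the third derivative of $L$ in $v$, and the symmetry of $\delta A$ follows by differentiating $\Lambda=0$ in $v$. $\square$

\gap
{\bf Definition}. {\it A function $L$ as above is called a global Lagrange function of the reduced system. It is regular if $\det A$ vanishes nowhere, and hyperregular if $v\mapsto P$ is a diffeomorphism of $T_xB$ for all $t,x$.}

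\gap
No convexity or growth condition is imposed, and $L$ may depend on time.

For a geodesic $\gamma$ of $B$, parametrized by arc length on all of $\bR$, let $\cR_\gamma=\cR(\cdot,\gamma')\gamma'$. As in [9], $\gamma$ has {\it rank one} if every parallel field annihilated by $\cR_\gamma$ is a multiple of $\gamma'$. We call $\gamma$ {\it irreducible} if its normal bundle has no nonzero proper parallel subbundle invariant under $\cR_\gamma$. The unit tangent bundle is denoted $SB$.

\gap
{\bf Theorem 1}. {\it Suppose that all geodesics of $B$ have rank one. If $k\chi(\omega)\ne0$, then every global Lagrange function has bounded momentum $P$ and satisfies $A=O(1/|v|)$, locally uniformly in $t$. Consequently, a hyperregular global Lagrange function exists if and only if $k\chi(\omega)=0$.}

\gap
{\bf Theorem 2}. {\it Suppose that all geodesics of $B$ have rank one and that one of the following holds:

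{\rm(a)} the irreducible geodesics fill a dense subset of $SB$;

{\rm(b)} the sectional curvature is everywhere $\ge0$ or everywhere $\le0$;

{\rm(c)} $n\le3$.

\noindent Then a regular global Lagrange function exists if and only if $k\chi(\omega)=0$.}

\gap
{\bf Theorem 3}. {\it Suppose that $n=2$, that the reduced metric and $\Omega$ are real analytic, and that the metric is not flat. The potential need only be smooth. If $k\chi(\omega)\ne0$, then every global Lagrange function has $A\equiv0$ and is locally a total derivative.}

\gap
When $k\chi(\omega)=0$, the global Routh function of [1] is hyperregular. So only the case of non-exact $\Omega$ needs proof.

Theorem 2 covers all metrics of positive or negative sectional curvature. It also covers a $C^\infty$-open dense set of metrics on every $B$. Indeed, in Fermi coordinates $(s,y)$ along $\gamma$, adding $-\la b(s)y,y\ra\,ds^2$ to the metric preserves $\gamma$ and its parallel frame and adds an arbitrary symmetric matrix $b(s)$ to $\cR_\gamma$. Thus the $l$-jet of $\cR_\gamma$ depends submersively on the jet of the metric. The $l$-jets having a common invariant normal subspace of dimension $d$, with $0<d<n-1$, form a closed semialgebraic set of codimension at least $ld(n-1-d)\ge l$. The zero jet has codimension greater than $l$. Take $l=2n>\dim SB$. By Thom's transversality theorem, an open dense set of metrics avoids these sets, and then all geodesics are irreducible and have rank one.

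\gap
We turn to the proofs, assuming for now that all geodesics have rank one. The first step is to find an eigenvector of $A$ that does not depend on $L$.

Write $r=|v|$, $\ve=1/r$, $u=\ve v$. The symbol $[\ve^j]$ denotes $\ve^j$ times a tensor that is independent of $L$ and $t$ and is smooth in $(x,u,\ve)$ up to $\ve=0$. The operator $\nabla$ preserves this class, and $\partial$ raises $j$ by one. Estimates written with $O(\cdot)$ hold for large $r$, uniformly in $x$ and in $t$ from a compact subinterval of $I$. Their constants may depend on $L$.

In the time $s=r(t-t_0)$, the motion with initial velocity $ru$ depends smoothly on $\ve$ and becomes a geodesic $\gamma$ at $\ve=0$. At the same time $\ve^2\Phi$ becomes $\cR_\gamma$. Using the parallel transport defined by the dot, form the operator
$$Q=\int_{-\ell}^{\ell}(\ve^2\Phi)^2\,ds$$
on $T_xB$. By Lemma 1, $A$ commutes with $Q$. By the rank condition and the compactness of $SB$, we can fix $\ell$ so that at $\ve=0$ the kernel of $Q$ is $\bR u$ for every $(x,u)$. For small $\ve$ the least eigenvalue of $Q$ is therefore simple. Its unit eigenvector satisfies
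$$e=u+\ve w(x,u)+[\ve^2],\qquad w\perp u,\qquad Ae=\lambda e$$
for a smooth function $\lambda(t,x,v)$.

Let $\Pi$ be the orthogonal projection onto $e^\perp$. Let $N$ be the covariant derivative of $w$ on the unit sphere of $T_xB$; it is an operator on $u^\perp$, and we set $Nu=0$. A prime denotes the covariant derivative along the geodesic flow on $SB$. Direct differentiation gives
\begin{equation}\label{exp}
\partial e=\ve\Pi+\ve^2N+[\ve^3],\qquad \partial_ee=[\ve^3],\qquad \dot e=m+[\ve],\qquad m=w'+\tfrac12Fu.
\end{equation}

\gap
{\bf Lemma 2}. {\it If $m=0$ and $N=N^t$ on all of $SB$, then $\Omega$ is exact.}

\gap
{\it Proof}. Use an orthonormal frame, and let a bar denote the mean over the unit sphere. Put $T_{ijl}=\overline{(w_iu_j-w_ju_i)u_l}$. Averaging $m_iu_j-m_ju_i=0$ gives $\sum_l\nabla_lT_{ijl}=-\Omega_{ij}/n$.

We claim that $T_{ijl}=\eta_i\delta_{jl}-\eta_j\delta_{il}$ for a $1$-form $\eta$ on $B$. For $n=2$ every tensor skew in $i,j$ has this form. For $n\ge3$ the symmetry of $N$ implies that $w$ is the gradient of a function $\psi$ on each sphere. Then $w_iu_j-w_ju_i$ is the derivative of $\psi$ along an infinitesimal rotation, and integration by parts gives the claim with $\eta_i=\overline{\psi u_i}$. The form $\eta$ is proportional to a trace of $T$, so it is smooth. Hence $\Omega=n\,d\eta$. $\square$

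\gap
Put $G=A-\lambda$, so that $Ge=0$. Differentiating $Ae=\lambda e$ and using Lemma 1, we get
\begin{equation}\label{cod}
\dot\lambda=0,\qquad G\dot e=0,\qquad(\partial_eA)X=(\partial_X\lambda)e-G\,\partial_Xe.
\end{equation}
The operator $\partial_eA$ is symmetric. Its mixed components give
\begin{equation}\label{perp}
\partial_X\lambda=-\la G\,\partial_ee,X\ra=O(\ve^3|G||X|)\qquad(X\perp e),
\end{equation}
and its components in $e^\perp$ give
\begin{equation}\label{GZ}
GZ=Z^tG,\qquad Z:=\ve^{-2}\bigl(\Pi(\partial e)\Pi-\ve\Pi\bigr)=N+[\ve].
\end{equation}
From \eqref{exp}--\eqref{perp} we also obtain
\begin{equation}\label{G}
\partial_eG=-(\partial_e\lambda)\Pi-\ve G+O(\ve^2|G|).
\end{equation}

The integral curves of $e$ in a fibre $T_xB$ will be called {\it rays}. We have $\partial_er=1+[\ve^2]$ and $\partial_eu=[\ve^2]$, so along a ray $du/d\ve$ is smooth up to $\ve=0$. Thus the rays fill the exterior of a ball and are labelled smoothly by their limit directions $\vartheta$, with $u=\vartheta+[\ve]$.

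\gap
{\bf Lemma 3}. {\it If $m\ne0$ or $N\ne N^t$ at some point of $SB$, then there is a constant $c$ such that $A=c+O(\ve)$ and $\lambda=c+O(\ve^2)$ over all of $B$ and in all directions.}

\gap
{\it Proof}. We first work on the rays whose labels $(x,\vartheta)$ lie in a small product neighbourhood of the given point. Since $e-u=[\ve]$, both $\partial_e\dot e$ and $\partial_eZ$ are $[\ve^2]$. Apply $\partial_e$ to the identities $G\dot e=0$ and $GZ=Z^tG$, and use \eqref{G}. The terms coming from $-\ve G$ vanish by these same identities, and there remains
$$(\partial_e\lambda)\,\dot e=O(\ve^2|G|),\qquad(\partial_e\lambda)(Z-Z^t)=O(\ve^2|G|).$$
By hypothesis it follows that $\partial_e\lambda=O(\ve^2|G|)$. Now \eqref{G} gives $\partial_e(rG)=O(\ve^2|rG|)$, so $rG$ is bounded by Gronwall's inequality. Together with \eqref{perp}, this shows that all first derivatives of $\lambda$ in $v$ are $O(\ve^3)$. Hence on these rays
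$$\lambda=\lambda_\infty(t,x)+O(\ve^2),$$
where $\lambda_\infty$ is continuous and does not depend on $\vartheta$.

The function $\lambda$ is constant along motions. Follow a motion for the time $\ve s$, with $s$ small and fixed, and let $\ve\to0$. We find that $\lambda_\infty(t,\cdot)$ is constant along short geodesic segments with an open set of directions, so it is locally independent of $x$. The same comparison then gives $\lambda_\infty(t+\ve s)-\lambda_\infty(t)=O(\ve^2)$. Thus $\lambda_\infty$ is a constant $c$. Put $\nu=\lambda-c$.

Next we show that if $\nu=O(\ve^2)$ on one ray of a fibre, then the assertion of the lemma holds in the whole fibre. Let $H=A-c-\nu\,e\otimes e=G+\nu\Pi$. By \eqref{exp} and \eqref{G},
$$\partial_e(rH)=\nu\Pi+O\bigl(\ve(|H|+|\nu|)\bigr).$$
Gronwall's inequality along any ray, starting from a fixed sphere $r=r_0$, gives
\begin{equation}\label{H}
r|H|\le C\Bigl(1+\int_{r_0}^r|\nu|\,dr\Bigr).
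\end{equation}
Join the label of the given ray to any other direction by a great circle arc $\vartheta(\tau)$, $0\le\tau\le\tau_1\le\pi$. The corresponding rays sweep out a surface with coordinates $(r,\tau)$. On it,
$$|\partial v/\partial\tau|=O(r),\qquad\la\partial v/\partial\tau,e\ra=O(1),\qquad\la\partial v/\partial r,e\ra=1+O(\ve^2).$$
So the curves on this surface orthogonal to $e$ satisfy $dr/d\tau=O(1)$. Label them by their radius $\rho$ at $\tau=0$. Then $r=\rho+O(1)$, and \eqref{perp} gives along them
\begin{equation}\label{nu}
|d\nu/d\tau|\le C\ve^2(|H|+|\nu|).
\end{equation}
Fix a large $\rho_0$. For $\rho_1>\rho_0$, let $y(\tau)$ be the maximum of $\rho^2|\nu|$ at the parameter value $\tau$ over the curves with $\rho_0\le\rho\le\rho_1$. The curves do not cross, and the part of the surface between $r=r_0$ and the curve $\rho=\rho_0$ is compact. Hence \eqref{H} gives $r|H|\le C(1+y(\tau))$ on these curves, and \eqref{nu} gives
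$$y(\tau)\le y(0)+C\int_0^\tau(1+y)\,d\tau.$$
Here $C$ and the bound for $y(0)$ do not depend on $\rho_1$, so $y$ is bounded independently of $\rho_1$. Thus $\nu=O(\ve^2)$, and then $H=O(\ve)$ by \eqref{H}. These bounds are uniform on any compact set of $(t,x)$ on which the assumption holds uniformly.

The lemma is now proved over an open set $B_1\subset B$. Any point of $B$ is joined to $B_1$ by a geodesic. For nearby initial points and directions and large $r$, the motion enters $B_1$ after a time $O(\ve)$, with speed $r+O(1)$. Since $\dot\lambda=0$, we have $\nu=O(\ve^2)$ for these initial data. The preceding argument therefore applies near every point of $B$, and compactness completes the proof. $\square$

\gap
{\it Proof of Theorem 1}. Let $\Omega$ be non-exact. By Lemmas 2 and 3, $A=c+O(\ve)$. Fix $t$, and let $\bar P$, $\bar A$ be the means of $P$, $A$ over the spheres $|v|=r$. Regard $\bar P$ as a $1$-form on $B$. The symmetry of $\delta P$ gives
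\begin{equation}\label{mean}
d\bar P(X,Y)=-\tfrac12\la(\bar AF+F\bar A)X,Y\ra.
\end{equation}
As $r\to\infty$, the right side tends uniformly to $c\,\Omega(X,Y)$. Hence all periods of $c\,\Omega$ vanish, and $c=0$. Finally, $\partial_eP=\lambda e=O(\ve^2)$ is integrable along the rays, so $P$ is bounded. $\square$

\gap
Theorem 1 leaves the possibility of a regular $L$ whose Hessian decays at infinity. To exclude it we use the following equations, in which $\cR=\cR_\gamma$ acts on the normal bundle of a geodesic.

\gap
{\bf Lemma 4}. {\it Suppose that on $SB$
\begin{equation}\label{w}
w'=-\tfrac12Fu,\qquad\cR(w,u)u=\tfrac12(\nabla_uF)u.
\end{equation}
Then $w$ is a Jacobi field along every geodesic, and the skew operator $T=\frac13(\cR N-N^t\cR)$ satisfies}
\begin{equation}\label{N}
N''=T-(N-N^t)\cR,\qquad T'=(N')^t\cR-\cR N'.
\end{equation}

{\it Proof}. The equation $w''+\cR w=0$ is immediate from \eqref{w}. Differentiate \eqref{w} in $u$ in a direction $X\perp u$ and take the product with $Y\perp u$. The first equation gives
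$$\la\nabla_Xw+\tfrac12FX,Y\ra=-\la N'X,Y\ra.$$
The second gives
$$\la\cR NX+\cR(w,X)u+\cR(w,u)X,Y\ra=\tfrac12\la(\nabla_XF)u+(\nabla_uF)X,Y\ra.$$
Antisymmetrize this in $X,Y$. By the first Bianchi identity and $d\Omega=0$, the result is
$$\la TX,Y\ra=\la\cR(X,Y)u,w\ra+\tfrac12\la(\nabla_XF)u,Y\ra-\tfrac12\la(\nabla_YF)u,X\ra.$$

Represent tangent vectors of $SB$ by Jacobi fields $J$, with horizontal part $J$ and vertical part $J'$. The $1$-form $\beta(J)=\la w,J'\ra-\la w',J\ra$ is a Wronskian, so it is invariant under the geodesic flow. For normal Jacobi fields, the formulas just obtained give
$$d\beta(J_1,J_2)=\la(N-N^t)J_1',J_2'\ra-\la N'J_1,J_2'\ra+\la N'J_2,J_1'\ra+\la TJ_1,J_2\ra.$$
This expression is constant along the geodesic. Differentiate it using $J''=-\cR J$. The coefficients of $(J_1,J_2')$ and of $(J_1,J_2)$ give \eqref{N}. $\square$

\gap
{\it Proof of Theorem 2}. Suppose that $\Omega$ is non-exact and $L$ is regular. We shall prove that $m=0$ and $N=N^t$, contradicting Lemma 2.

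By the proof of Theorem 1, $\lambda\to0$ at infinity, while $\lambda\ne0$ by regularity. So every ray contains arbitrarily distant points with $\partial_e\lambda\ne0$. Every neighbourhood of such a point contains a point where $\lambda$ is a simple eigenvalue of $A$. Otherwise, on a smaller open set where $\partial_e\lambda\ne0$, the kernel of $G$ would have constant dimension at least two. For a smooth unit section $Y\perp e$ of this kernel, \eqref{cod} would give
$$\partial_e\lambda=\la(\partial_eA)Y,Y\ra=-\la G\,\partial_Ye,Y\ra=0.$$
Thus each $(x,u)\in SB$ is the limit of the positions and directions of a sequence of points with $r\to\infty$ at which $\lambda$ is simple.

At these points $G\dot e=0$ implies $\dot e=0$, and so $m(x,u)=0$. Also $\Phi e$ is proportional to $e$, because $\Phi$ commutes with $A$. By \eqref{Phi},
\begin{equation}\label{Phie}
\ve\,\Phi e=\cR(w,u)u-\tfrac12(\nabla_uF)u+[\ve].
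\end{equation}
The leading term is orthogonal to $u$, so it vanishes. This proves \eqref{w}.

If the curvature is nonpositive, then $(|w|^2)''\ge2|w'|^2$ along every geodesic. A bounded convex function on $\bR$ is constant, so $w'=0$. Then $F=0$, a contradiction. If $n=2$, then $N=N^t$ automatically.

In the remaining cases, fix a geodesic $\gamma$ and a sequence of points as above converging to its initial direction. Along the motions through these points, $e$ and the eigenspaces of $G$ in $e^\perp$ are parallel and $\Phi$-invariant. The corresponding eigenvalues $g_i$ are constant and nonzero. Pass to a subsequence for which the eigenspaces have fixed dimensions and converge, and for which all ratios $[g_i:g_j]\in\bR P^1$ converge.

In the limit the normal bundle of $\gamma$ splits into an orthogonal sum of parallel $\cR$-invariant subbundles $E_i$. Let $\cR_i$ be the restriction of $\cR$ to $E_i$. Fix $i,j$, let $[p:q]=\lim[g_i:g_j]$, and denote blocks $E_j\to E_i$ by the subscript $ij$. By \eqref{GZ},
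$$p\,N_{ij}=q\,(N^t)_{ij}\quad\text{along all of }\gamma.$$
If $p=q$, this block of $N-N^t$ vanishes. In particular $N=N^t$ along every irreducible geodesic, which settles case (a) by continuity.

Let $p\ne q$, and write $N_{ij}=qC$, $(N^t)_{ij}=pC$. Both $C$ and $C'$ are bounded, since $SB$ is compact. We show that $C=0$. We have $3T_{ij}=q\cR_iC-pC\cR_j$, and the first equation in \eqref{N} and its transpose read
$$qC''=T_{ij}-(q-p)C\cR_j,\qquad pC''=-T_{ij}+(q-p)\cR_iC.$$
Eliminating $C''$ gives $q(2p-q)\cR_iC=p(2q-p)C\cR_j$. The two coefficients do not both vanish. So for some matrix function $Y$,
\begin{equation}\label{Y}
\cR_iC=p(2q-p)Y,\quad C\cR_j=q(2p-q)Y,\quad T_{ij}=pq(q-p)Y,\quad C''=(p-q)^2Y.
\end{equation}
The second equation in \eqref{N} becomes
\begin{equation}\label{Yp}
pq(q-p)Y'=pC'\cR_j-q\cR_iC'.
\end{equation}

If $p=0$, these equations give $\cR_iC=\cR_iC'=0$ and $C''=-C\cR_j$. By uniqueness for the last equation, $\ker C^t\cap\ker(C')^t$ is parallel. Its orthogonal complement $\mathop{\rm im}C+\mathop{\rm im}C'$ is therefore a parallel subbundle annihilated by $\cR$. By the rank condition, $C=0$. The case $q=0$ follows by interchanging $i$ and $j$.

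Let $pq\ne0$. Then \eqref{Y} and \eqref{Yp} give
\begin{equation}\label{C3}
C'''=(1-p/q)\,C'\cR_j+(1-q/p)\,\cR_iC'.
\end{equation}
Taking the trace product with $C$ and using \eqref{Y}, we get $\la C''',C\ra=-3\la C'',C'\ra$, that is, $(|C|^2)'''=0$. Since $C$ is bounded, $|C|$ is constant, and therefore
\begin{equation}\label{C2}
|C'|^2+(p-q)^2\la Y,C\ra=0.
\end{equation}
It suffices to prove that $C'=0$. For then $Y=0$ and $\cR_iC=0$, and the rank condition gives $C=0$.

If $n=3$, then $C$ is a scalar of constant modulus, so $C'=0$. Suppose finally that $\cR\ge0$. If $pq>0$, at least one of $p(2q-p)$ and $q(2p-q)$ is positive. Then \eqref{Y} gives $\la Y,C\ra\ge0$, and \eqref{C2} gives $C'=0$. If $pq<0$, then \eqref{C3} gives $\la C''',C'\ra\ge0$, whence $(|C'|^2)''\ge2|C''|^2$. Boundedness forces $C''=0$ and then $C'=0$. Thus $N=N^t$ in all cases. $\square$

\gap
{\it Proof of Theorem 3}. Since $\Omega$ is non-exact, $B$ is orientable. Write $F=bj$, where $j$ is rotation through a right angle, and let $\kappa$ be the Gaussian curvature. The set $B_0=\{\kappa\ne0\}$ is open and dense. Locally over $B_0$, the operator $\Phi$ itself has a simple eigenvector $e=u+\ve w+[\ve^2]$. Formulas \eqref{exp} and \eqref{Phie} apply to it and give
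$$w=\la W,ju\ra\,ju,\qquad W=\frac{j\grad b}{2\kappa},\qquad m=\Bigl(\la\nabla_uW,ju\ra+\frac b2\Bigr)ju.$$

Suppose that $m$ vanishes on an open set. Since $\kappa^2m$ is analytic on $SB$, it follows that $m=0$ over all of $B_0$. This means that $W$ is a conformal vector field on $B_0$ whose dual $1$-form has differential $\Omega$.

Near any point of $B$, take an isothermal coordinate $z$, with metric $e^{2\varphi}|dz|^2$. The complex component of $W$ is $f=h(z,\bar z)/\kappa(z,\bar z)$, where $h$ and $\kappa$ are convergent power series. Conformality gives $\kappa h_{\bar z}=h\kappa_{\bar z}$ identically. So $h(z,\zeta)/\kappa(z,\zeta)$ does not depend on $\zeta$, and $f$ is meromorphic. The curl of $W$ is $2\mathop{\rm Im}(f_z+2\varphi_zf)=-b$, which is bounded, so $f$ has no poles. Thus $W$ extends smoothly to $B$ and $\Omega$ is exact, a contradiction.

Hence $m\ne0$ on a dense set. Where $m\ne0$ and $r$ is large, $\dot e\ne0$, so $e$ is not an eigenvector of $\dot\Phi$ and $[\Phi,\dot\Phi]\ne0$. This commutator is polynomial in $v$, so it is nonzero on a dense subset of $T(B)$. By Lemma 1, $A$ commutes with both $\Phi$ and $\dot\Phi$. In dimension two this forces $A$ to be scalar on that subset, and hence everywhere. The symmetry of $\partial A$ and $\delta A$, together with $\dot A=0$, shows that the scalar is a constant $c$. By \eqref{mean}, $c\,\Omega$ is exact, so $c=0$.

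Thus $L\,dt$ is a $1$-form on $I\times B$. Its Euler--Lagrange equations hold for all initial data, so this form is closed. $\square$

\gap
The geometric hypotheses cannot simply be omitted. Let $M$ be a nontrivial circle bundle over a flat torus $\mathbb{C}/\Gamma$. Give it the invariant metric defined by a connection of constant curvature and fibres of constant length, and let $V=0$. For $k\ne0$ we have $k\chi(\omega)\ne0$, and the reduced equation is $z_{tt}=ib\,z_t$ with a constant $b\ne0$. The function
$$L=\tfrac12\mathop{\rm Re}\bigl(e^{-ibt}z_t^{\,2}\bigr)$$
is globally defined, periodic in time and hyperregular. Its Euler--Lagrange equation $(e^{-ibt}z_t)_t=0$ is equivalent to the reduced equation. Time-dependent multipliers of this kind were studied locally in [10]. Here such a multiplier removes a topological obstruction. Products with a free particle on a closed manifold give examples in every dimension $n\ge2$.

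Two questions are not settled here. One is the existence of autonomous regular Lagrange functions when some geodesics have higher rank, outside Theorem 3. The other is whether conditions (a)--(c) can be dropped from Theorem 2.

We finish with the example treated in [1], a rigid body with a fixed point in an axially symmetric force field. Here $M=SO(3)$, $B=S^2$ and $\chi(\omega)\ne0$. The reduced metric and the form $\Omega$ are analytic, and a metric on the sphere is never flat, so Theorem 3 applies to every inertia tensor and every smooth potential. For $k\ne0$, any smooth function on $I\times T(S^2)$ whose Euler--Lagrange equations hold along all reduced motions is the total derivative of a function of $t$ and $x$.

\end{document}
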